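\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bR}{{\mathbb R}}
\newcommand{\rd}{{\rm d}}
\newcommand{\ph}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\cB}{{\cal B}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cH}{{\cal H}}
\newcommand{\one}{{\bf 1}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ran}{Ran}

\begin{document}

\title{A Short Derivation of the Gross-Pitaevskii Equation \\
for Initial Data with Bounded Energy per Particle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $N$ bosons in $\bR^3$ interact through a repulsive pair potential $N^2V(N(x_j-x_l))$ of
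arbitrary strength. Erd\H os, Schlein and Yau proved that a Bose-Einstein condensate with
bounded energy per particle remains a condensate, and that its wave function follows the
Gross-Pitaevskii equation. We give a short proof of this theorem, for all even non-negative
$V\in L^1\cap L^2$ and all condensate wave functions in $H^1$. The scattering length is
obtained by integrating a single commutator over time. The uniqueness theory of the
Gross-Pitaevskii hierarchy is replaced by a Gronwall inequality for an explicit function on
the one-particle space.
\end{abstract}

\section{Introduction}

The state of $N$ bosons in three dimensions is a unit vector $\psi_N$ in $L^2_s(\bR^{3N})$, the
space of square integrable functions that are symmetric in $x_1,\dots,x_N\in\bR^3$. Its
$k$-particle marginal is $\gamma_N^{(k)}=\tr_{k+1,\dots,N}|\psi_N\ra\la\psi_N|$. One speaks of
complete Bose-Einstein condensation in $\ph\in L^2(\bR^3)$ when
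$\gamma_N^{(1)}\to|\ph\ra\la\ph|$ in trace norm. In the Gross-Pitaevskii regime the state
evolves as $\psi_{N,t}=e^{-iH_Nt}\psi_N$, where
\begin{equation}\label{eq:H}
H_N=\sum_{j=1}^N-\Delta_j+\sum_{j<l}V_N(x_j-x_l),\qquad V_N(x)=N^2V(Nx).
\end{equation}
Throughout, $V\in L^1(\bR^3)\cap L^2(\bR^3)$ is even and non-negative, so that $H_N$ is
self-adjoint on $H^2(\bR^{3N})$.

Let $f=1-w$ solve the zero-energy scattering equation $(-\Delta+\frac12V)f=0$, with $w\to0$ at
infinity. The function $w$ is the minimizer of $\int (2|\nabla w|^2+V(1-w)^2)$ over
$\dot H^1(\bR^3)$. All we need to know about it and about the scattering length $a_0$ is
\begin{equation}\label{eq:scatt}
0\le f\le1,\qquad \wh w(p)=\frac{\wh{Vf}(p)}{2p^2},\qquad g:=8\pi a_0=\int Vf\,\rd x .
\end{equation}
The theorem we are concerned with says that condensation persists in time, and that the
condensate solves the Gross-Pitaevskii equation
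\begin{equation}\label{eq:GP}
i\partial_t\ph_t=-\Delta\ph_t+g|\ph_t|^2\ph_t,\qquad \ph_0=\ph .
\end{equation}
Besides condensation at time zero, it assumes only that $\la\psi_N,H_N\psi_N\ra=O(N)$. It thus
applies to ground states of trapped gases \cite{LSY,LS}, and also to the uncorrelated states
$\ph^{\otimes N}$.

\medskip

This result is due to Erd\H os, Schlein and Yau, who treated small potentials in \cite{ESY10}
and large ones in \cite{ESY09}. They show that limit points of the marginals solve an infinite
hierarchy, whose uniqueness they had established by a Feynman graph expansion \cite{ESY07}.
The uniqueness step was later shortened. Chen, Hainzl, Pavlovi\'c and Seiringer \cite{CHPS}
combined the combinatorial argument of Klainerman and Machedon \cite{KM} with the quantum de
Finetti theorem. Ammari, Liard and Rouffort \cite{ALR}, building on \cite{AN15}, rewrote the
hierarchy as a Liouville equation and represented its solutions by measures on paths. These
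works take the convergence to the hierarchy and the a-priori bounds as given.

A second line of work avoids the hierarchy and yields rates of convergence. It comprises the
papers of Pickl \cite{P15}, of Benedikter, de Oliveira and Schlein \cite{BOS}, of Brennecke and
Schlein \cite{BS}, and the streamlined proof of Brennecke and Kroschinsky \cite{BK}. These
results ask for more regularity of $\ph$, and they require the energy per particle to converge
to the Gross-Pitaevskii energy of $\ph$. The latter fails for $\ph^{\otimes N}$, because
$\int V>8\pi a_0$ unless $V=0$. To our knowledge, the shortest route to the full theorem has
therefore been the many-body analysis of \cite{ESY09}, followed by \cite{CHPS} or \cite{ALR}.

\medskip

Here we replace both parts of that route. The next section explains how.

\section{Time averages in place of wave operators}\label{sec:ideas}

We keep the scheme of \cite{ESY09}: energy cutoff, compactness, convergence, uniqueness. As in
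\cite{AN15,CHPS,ALR}, limit points are described by probability measures $\mu_t$ on
$L^2(\bR^3)$. (For ground states, the de Finetti theorem was used in this regime in
\cite{NRS}.) There are three difficulties.

\medskip

{\it The scattering length.} One has to replace $NV_N$ by $8\pi a_0\delta$ in the BBGKY
hierarchy. In \cite{ESY09} this is done at each fixed time, by proving that the wave operator
regularizes $\psi_{N,t}$. That requires an estimate on $H_N^2$, the $L^p$ bounds of Yajima
\cite{Ya}, and new Poincar\'e inequalities. But the replacement is needed only under a time
integral, and only against observables $B$ with bounded momenta. Let $\Omega$ be the part of
$Nw(N\cdot)$ with momenta above $\Lambda$. Then
\[
\|\Omega\|_2\le C\Lambda^{-1/2},\qquad
(-2\Delta+V_N)\Omega\approx NV_N-8\pi a_0\delta_\Lambda ,
\]
where $\delta_\Lambda$ is the delta function with momenta cut off at $\Lambda$. So the error of
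the replacement is essentially the time derivative of the small observable
$\Omega(x_1-x_2)B$. Making this precise takes Bernstein's inequality and the first moment of
the energy (Lemma \ref{lm:scatt}). The idea of correcting an observable with the scattering
solution comes from \cite{P15}, see also \cite{BK}, and it resembles the perturbed test
functions of homogenization theory \cite{Ev}. In \cite{P15,BK} the remainders enter a Gronwall
argument and are controlled through the excess energy. Here they only have to tend to zero.

\medskip

{\it A-priori bounds.} The measures $\mu_t$ must live on a bounded subset of $H^1$. In
\cite{ESY09} the corresponding bound follows from estimates on all powers of $H_N$, with
cutoffs in configuration space. We truncate the kinetic energy in momentum space instead, and
a one-line recursion, \eqref{eq:rec}, suffices.

\medskip

{\it Uniqueness.} We do not prove a uniqueness theorem for the hierarchy. We show directly that
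the mass which $\mu_t$ gives to the circle $\{e^{i\theta}\ph_t\}$ cannot decrease. For this we
use the function
\begin{equation}\label{eq:F}
F(\phi,u)=1-|\la\phi,u\ra|^2+\int_0^\infty\|e^{is\Delta}v\|_6^2\,\rd s,
\qquad v=u-\la\phi,u\ra\phi .
\end{equation}
The first part, $1-|\la\phi,u\ra|^2$, is the classical version of Pickl's counting functional
\cite{P11}. The integral decreases under the free flow at the rate $\|v\|_6^2$, and this gain
absorbs the cubic nonlinearity (Lemma \ref{lm:F}). Integrating along the free flow to produce
a monotone quantity is a device from Kato's theory of smooth operators \cite{K68}. Its effect
here is to turn the Strichartz proof of uniqueness for \eqref{eq:GP} (see \cite{K95}) into a
pointwise inequality, which can be integrated against $\mu_t$.

\medskip

{\it Notation.} Scalar products are antilinear in the first argument, $\|\cdot\|$ is the
$L^2$-norm or the operator norm, and $\wh h(p)=\int e^{-ip\cdot x}h(x)\,\rd x$. Derivatives $D$
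of functions on $L^2$ are real-linear. For a function $W$ on $\bR^3$ we let $W_{jl}$ denote
multiplication by $W(x_j-x_l)$, except that $V_{jl}=V_N(x_j-x_l)$. We write
$Q^R=\one(|{-i\nabla}|\le R)$, and $Q_j^R$ if it acts on $x_j$. A bounded operator $B$ on
$L^2(\bR^{3m})$ is called {\it band-limited} if, for some $R$, we have $B=Q_j^RB=BQ_j^R$ for
all $j\le m$. Operators on $L^2(\bR^{3m})$ act on the first $m$ variables of
$L^2(\bR^{3N})$. Constants $C$ may depend on $V$, on the energy cutoff $K$ introduced below,
and on the test operator and its band limit. They never depend on $N$, $t$ or $\Lambda$.

\section{Main Theorem}

\begin{theorem}\label{thm:main}
Let $V\in L^1(\bR^3)\cap L^2(\bR^3)$ be even and non-negative. Let
$\psi_N\in L^2_s(\bR^{3N})$ be unit vectors such that
\[
\la\psi_N,H_N\psi_N\ra\le C_0N,\qquad
\tr\big|\gamma_N^{(1)}-|\ph\ra\la\ph|\big|\to0\quad\text{as }N\to\infty,
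\]
for some $C_0>0$ and $\ph\in H^1(\bR^3)$. Then, for all $t\in\bR$ and $k\ge1$, the marginals
of $\psi_{N,t}$ satisfy
\[
\tr\big|\gamma_{N,t}^{(k)}-|\ph_t\ra\la\ph_t|^{\otimes k}\big|\to0\quad\text{as }N\to\infty,
\]
where $\ph_t$ is the solution of \eqref{eq:GP}.
\end{theorem}

{\it Remark.} Theorem 3.1 of \cite{ESY09} is the special case in which
$V(x)\le C(1+x^2)^{-\sigma/2}$ with $\sigma>5$. As there, no rate of convergence is obtained.

\medskip

Apart from textbook analysis, the proof uses three known results. None of them concerns the
many-body dynamics.

\begin{itemize}
\item[(A)] {\it Well-posedness} \cite{Caz}. For $g\ge0$ and $\ph\in H^1(\bR^3)$, equation
\eqref{eq:GP} has a unique solution in $C(\bR;H^1)\cap C^1(\bR;H^{-1})$. It satisfies
$\|\ph_t\|=\|\ph\|$ and $\sup_t\|\ph_t\|_{H^1}<\infty$.

\item[(B)] {\it The Strichartz inequality} \cite{KT}. For $v\in L^2(\bR^3)$ we have
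$\int_\bR\|e^{is\Delta}v\|_6^2\,\rd s\le C\|v\|^2$.

\item[(C)] {\it The weak quantum de Finetti theorem} (\cite{AN08}, \cite[Theorem 2.2]{LNR}).
Suppose that the marginals of a sequence of unit vectors in $L^2_s(\bR^{3N})$, $N\to\infty$,
converge weak* in the trace class to $\gamma^{(k)}$, for every $k\ge1$. Then there is a Borel
probability measure $\mu$ on the closed unit ball of $L^2(\bR^3)$ such that
$\gamma^{(k)}=\int|u\ra\la u|^{\otimes k}\,\rd\mu(u)$ for all $k$.
\end{itemize}

\section{Proof of the main theorem}\label{sec:proof}

We first state three propositions, which are proved in Sections
\ref{sec:comp}--\ref{sec:lyap}. Fix $K>0$ and let $\cH_{N,K}\subset L^2_s(\bR^{3N})$ be the
spectral subspace of $H_N$ for the interval $[0,KN]$. Given unit vectors $\xi_N\in\cH_{N,K}$,
we put
\[
\xi_{N,t}=e^{-iH_Nt}\xi_N\in\cH_{N,K},\qquad \la A\ra_t=\la\xi_{N,t},A\,\xi_{N,t}\ra .
\]
We also define
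\[
\cB_K=\{u\in H^1(\bR^3):\|u\|\le1,\ \|\nabla u\|^2\le K\},\qquad
Y(u)=-ig|u|^2u,\qquad X(u)=i\Delta u+Y(u).
\]
Thus \eqref{eq:GP} reads $\partial_t\ph_t=X(\ph_t)$. By Sobolev's inequality, $Y$ maps bounded
subsets of $H^1$ to bounded subsets of $L^2$.

\begin{proposition}[Compactness]\label{prop:comp}
Every subsequence of $(\xi_N)$ has a further subsequence for which there are probability
measures $\mu_t$ on $\cB_K$, $t\ge0$, with
\begin{equation}\label{eq:mu}
\la J\ra_t\to\int\la u^{\otimes k},Ju^{\otimes k}\ra\,\rd\mu_t(u)
\end{equation}
for all $t\ge0$, all $k\ge1$ and all compact operators $J$ on $L^2(\bR^{3k})$.
\end{proposition}

\begin{proposition}[Liouville equation]\label{prop:liou}
Let $\mu_t$ be as in Proposition \ref{prop:comp}. Let $P$ be a band-limited orthogonal
projection of finite rank on $L^2(\bR^3)$, and let $\Phi\in C^1(\bR\times\ran P)$ be real, with
$\Phi(s,e^{i\theta}z)=\Phi(s,z)$ for all $\theta\in\bR$. Then, for $t\ge0$,
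\begin{equation}\label{eq:liou}
\int\Phi(t,Pu)\,\rd\mu_t-\int\Phi(0,Pu)\,\rd\mu_0
=\int_0^t\rd s\int\Big(\partial_s\Phi(s,Pu)+D\Phi(s,Pu)[PX(u)]\Big)\rd\mu_s .
\end{equation}
\end{proposition}

\begin{proposition}[Monotonicity]\label{prop:mono}
Let $\mu_t$ be as in Proposition \ref{prop:comp}, let $\ph_t$ solve \eqref{eq:GP} with
$\ph\in H^1$, $\|\ph\|=1$, and put $\cC_t=\{e^{i\theta}\ph_t:\theta\in\bR\}$. Then
$\mu_t(\cC_t)\ge\mu_0(\cC_0)$ for all $t\ge0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Complex conjugation reverses time, so we may fix $t\ge0$. The hypothesis implies
$\|\ph\|=1$. Let $\Pi_j^t$ be the projection $|\ph_t\ra\la\ph_t|$ acting on $x_j$.

\medskip

{\it Step 1. Energy cutoff.} For $K>4C_0$, let $\xi_N$ be the projection of $\psi_N$ onto
$\cH_{N,K}$, normalized to one. By Chebyshev's inequality,
\begin{equation}\label{eq:cut}
\|\xi_{N,t}-\psi_{N,t}\|=\|\xi_N-\psi_N\|\le\delta:=2(C_0/K)^{1/2}<1 .
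\end{equation}
Choose a subsequence along which $\|\Pi_1^t\psi_{N,t}\|$ tends to its lower limit, and refine
it according to Proposition \ref{prop:comp}.

\medskip

{\it Step 2. The initial measure.} We have $1-\Pi_1^0\cdots\Pi_k^0\le\sum_{j\le k}(1-\Pi_j^0)$,
so condensation gives $\|\Pi_1^0\cdots\Pi_k^0\psi_N\|\to1$ for each $k$. By \eqref{eq:mu} and
\eqref{eq:cut},
\[
\int|\la\ph,u\ra|^{2k}\,\rd\mu_0=\lim_N\|\Pi_1^0\cdots\Pi_k^0\xi_N\|^2\ge(1-\delta)^2 .
\]
As $k\to\infty$, the integrand tends to the indicator function of $\cC_0$. Hence
$\mu_0(\cC_0)\ge(1-\delta)^2$.

\medskip

{\it Step 3. Conclusion.} By \eqref{eq:mu} and Proposition \ref{prop:mono},
\[
\lim_N\|\Pi_1^t\xi_{N,t}\|^2=\int|\la\ph_t,u\ra|^2\,\rd\mu_t\ge\mu_t(\cC_t)\ge(1-\delta)^2 .
\]
With \eqref{eq:cut}, this shows that $\liminf_N\|\Pi_1^t\psi_{N,t}\|\ge1-2\delta$ for the
original sequence. Letting $K\to\infty$ we get $\|\Pi_1^t\psi_{N,t}\|\to1$, and then
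$\|\Pi_1^t\cdots\Pi_k^t\psi_{N,t}\|\to1$ as in Step 2. Finally, every density matrix $\gamma$
and unit vector $\chi$ satisfy
$\tr|\gamma-|\chi\ra\la\chi||\le2(1-\la\chi,\gamma\chi\ra)^{1/2}$; this is an identity for pure
$\gamma$, and follows in general by convexity. Taking $\gamma=\gamma^{(k)}_{N,t}$ and
$\chi=\ph_t^{\otimes k}$ proves the theorem.
\end{proof}

\section{A-priori bounds and compactness}\label{sec:comp}

The part of $H_N$ that involves the first $m$ particles is
\[
G_m=\sum_{j\le m}\Big(-\Delta_j+\sum_{l>j}V_{jl}\Big).
\]
The remainder $H_N-G_m$ acts only on $x_{m+1},\dots,x_N$. Therefore, for every bounded operator
$A$ on $L^2(\bR^{3m})$,
\begin{equation}\label{eq:heis}
\partial_t\la A\ra_t=i\la G_m\xi_{N,t},A\xi_{N,t}\ra-i\la\xi_{N,t},AG_m\xi_{N,t}\ra .
\end{equation}

\begin{lemma}\label{lm:basic}
Let $\xi\in\cH_{N,K}$ be a unit vector, $j\neq l$, $W\in L^2(\bR^3)$, and let $B$ be a
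band-limited operator on $L^2(\bR^{3m})$. Then
\begin{gather}
\|W(x_j)Q_j^R\|+\|W_{jl}Q_j^R\|+\|W_{lj}Q_j^R\|\le CR^{3/2}\|W\|,\label{eq:bern}\\
\|\nabla_j\xi\|^2\le K,\qquad \|V_{jl}^{1/2}\xi\|\le CN^{-1/2},\qquad
\|V_{jl}^{1/2}Q_j^R\|\le CN^{-1/2},\label{eq:V}\\
\|BG_m\xi\|\le C.\label{eq:BG}
\end{gather}
\end{lemma}

\begin{proof}
For \eqref{eq:bern}, freeze all variables except $x_j$ and use Bernstein's inequality
$\|Q^Rh\|_\infty\le CR^{3/2}\|h\|$. The first two bounds in \eqref{eq:V} follow from
\[
N\|\nabla_j\xi\|^2+\binom N2\|V_{jl}^{1/2}\xi\|^2=\la\xi,H_N\xi\ra\le KN .
\]
The third is \eqref{eq:bern} with $\|V_N^{1/2}\|^2=\|V\|_1/N$. Consequently
$\|Q_j^RV_{jl}\xi\|\le C/N$. Since $B=BQ_j^R$ for $j\le m$, each of the at most $mN$ potential
terms in $BG_m\xi$ has norm at most $C/N$, while $\|B\Delta_j\|\le R^2\|B\|$. This proves
\eqref{eq:BG}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:comp}]
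If $J$ is band-limited, then $|\partial_t\la J\ra_t|\le C$, by \eqref{eq:heis} and by
\eqref{eq:BG} for $J$ and $J^*$. For each $k$, some countable family of band-limited finite rank
operators is norm dense in the compact operators on $L^2(\bR^{3k})$. The Arzel\`a-Ascoli theorem
and a diagonal argument thus give a subsequence along which $\la J\ra_t$ converges for all $k$,
all compact $J$ and all $t\ge0$. By (C), we obtain \eqref{eq:mu} with probability measures
$\mu_t$ on the unit ball of $L^2$.

It remains to show that $\mu_t(\cB_K)=1$. Fix $R$, let $A=-\Delta Q^R$, and define
\[
\kappa_k=\sup\big\{\la\xi,A^{\otimes k}\xi\ra:\xi\in\cH_{N,K},\ \|\xi\|=1\big\},\qquad
\kappa_0=1 .
\]
We have $H_N-G_k\ge\sum_{j>k}A_j$, and $A^{\otimes k}\ge0$ acts on different variables. By
symmetry and \eqref{eq:BG}, every unit vector $\xi\in\cH_{N,K}$ therefore satisfies
\begin{equation}\label{eq:rec}
(N-k)\la\xi,A^{\otimes(k+1)}\xi\ra\le\la\xi,A^{\otimes k}(H_N-G_k)\xi\ra
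\le|\la\xi,A^{\otimes k}H_N\xi\ra|+C\le KN\kappa_k+C .
\end{equation}
The last step is the Schwarz inequality for the form $A^{\otimes k}$, together with the fact
that $H_N\xi$ lies in $\cH_{N,K}$ and has norm at most $KN$. By induction,
$\limsup_N\kappa_k\le K^k$. Since $A^{\otimes k}$ is an increasing strong limit of non-negative
finite rank operators, \eqref{eq:mu} gives $\int\la u,Au\ra^k\,\rd\mu_t\le K^k$ for all $k$.
Hence $\|\nabla Q^Ru\|^2\le K$ for $\mu_t$-almost every $u$. Now let $R\to\infty$.
\end{proof}

\section{Convergence to the Liouville equation}\label{sec:conv}

For $\Lambda\ge1$, let $U^\Lambda\in L^2(\bR^3)$ be the function with Fourier transform
$g\,\one(|p|\le\Lambda)$, so that $U^\Lambda*h=gQ^\Lambda h$. The following lemma is the only
place where the correlation structure enters.

\begin{lemma}\label{lm:scatt}
Let $B$ be a band-limited operator on $L^2(\bR^{3m})$, and let $1\le j<l\le m$ and $t\ge0$. Then
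\[
\limsup_{N\to\infty}\Big|\int_0^t\big\la(NV_{jl}-U^\Lambda_{jl})B\big\ra_s\,\rd s\Big|
\le C(1+t)\Lambda^{-1/2}.
\]
\end{lemma}

\begin{proof}
By symmetry it is enough to treat the pair $(1,2)$. Put $\rho_N(x)=N^3(Vf)(Nx)$. By
\eqref{eq:scatt}, $|\wh\rho_N|\le g$, $\wh\rho_N\to g$ pointwise, and $Nw(N\cdot)$ has Fourier
transform $\wh\rho_N(p)/2p^2$. We split
\[
Nw(N\cdot)=\Omega+r,\qquad \wh\Omega(p)=\frac{\wh\rho_N(p)}{2p^2}\,\one(|p|>\Lambda).
\]
Then $\Omega\in H^2(\bR^3)$, because $\rho_N\in L^2$, and
\begin{equation}\label{eq:Om}
\|\Omega\|\le C\Lambda^{-1/2},\qquad \|r\|_\infty\le C\Lambda,\qquad
\lim_{N\to\infty}\|Q^\Lambda\rho_N-U^\Lambda\|=0 .
\end{equation}
Moreover $-2\Delta\Omega=\rho_N-Q^\Lambda\rho_N$ and $\rho_N+NV_Nw(N\cdot)=NV_N$, so that
\begin{equation}\label{eq:id}
(-2\Delta+V_N)\Omega=NV_N-Q^\Lambda\rho_N-V_Nr .
\end{equation}

We apply \eqref{eq:heis} to $A=\Omega_{12}B$, and write $\xi=\xi_{N,s}$. Since
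$A=(\Omega_{12}Q_1^R)B$, the bounds \eqref{eq:bern} and \eqref{eq:BG} show that $\|A\|$ and
$\|AG_m\xi\|$ are at most $C\Lambda^{-1/2}$. Integrating \eqref{eq:heis} gives
\begin{equation}\label{eq:avg}
\Big|\int_0^t\la G_m\xi,\Omega_{12}B\xi\ra\,\rd s\Big|\le C(1+t)\Lambda^{-1/2}.
\end{equation}
We claim that, uniformly in $N$ and $s$,
\begin{equation}\label{eq:claim}
\la G_m\xi,\Omega_{12}B\xi\ra=\big\la\xi,\big((-2\Delta+V_N)\Omega\big)_{12}B\xi\big\ra
+O(\Lambda^{-1/2}).
\end{equation}

Consider first the potential terms of $G_m$. We keep $V_{12}$. For any other $V_{jl}$ with
$j\le m$, choose $\nu\in\{1,2\}\setminus\{j,l\}$. Then $Q_\nu^R$ commutes with $V_{jl}$, and
\[
V_{jl}^{1/2}\,\Omega_{12}B=(\Omega_{12}Q_\nu^R)(V_{jl}^{1/2}Q_j^R)B .
\]
By \eqref{eq:bern} and \eqref{eq:V}, $|\la V_{jl}\xi,\Omega_{12}B\xi\ra|\le C\Lambda^{-1/2}/N$.
There are at most $mN$ such terms.

For the kinetic terms, let $\zeta=(\nabla_1-\nabla_2)B\xi$ and use
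$(\nabla\Omega)_{12}\cdot\zeta=\nabla_1\cdot(\Omega_{12}\zeta)-\Omega_{12}\nabla_1\cdot\zeta$.
The Leibniz rule gives
\[
-\sum_{j\le m}\Delta_j(\Omega_{12}B\xi)=-2(\Delta\Omega)_{12}B\xi
-2\nabla_1\cdot(\Omega_{12}\zeta)
+\Omega_{12}\Big(2\nabla_1\cdot\zeta-\sum_{j\le m}\Delta_jB\xi\Big).
\]
Every derivative of $B\xi$ in $x_1,\dots,x_m$ lies in the range of $Q_1^R$ and is bounded in
norm uniformly in $N$ and $s$. By \eqref{eq:bern}, the last term thus has norm
$O(\Lambda^{-1/2})$. The middle term contributes
$2\la\nabla_1\xi,\Omega_{12}\zeta\ra=O(\Lambda^{-1/2})$, by \eqref{eq:bern} and \eqref{eq:V}.
This proves \eqref{eq:claim}.

Now insert \eqref{eq:id} into \eqref{eq:claim}. By \eqref{eq:V} and \eqref{eq:Om} we have
$|\la\xi,V_{12}r_{12}B\xi\ra|\le C\Lambda/N$. By \eqref{eq:bern} and \eqref{eq:Om} we have
$\|(Q^\Lambda\rho_N-U^\Lambda)_{12}B\|\to0$. The lemma then follows from \eqref{eq:avg}.
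\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:liou}]
Suppose first that $\Phi(s,z)=\la z^{\otimes k},Jz^{\otimes k}\ra$, where
$J=P^{\otimes k}JP^{\otimes k}$ is self-adjoint. By \eqref{eq:V},
$\la V_{jl}J\ra_s=O(1/N)$ for $j\le k$. So \eqref{eq:heis} and the symmetry of $\xi_{N,s}$ give
\begin{equation}\label{eq:bbgky}
\la J\ra_t-\la J\ra_0=-2\im\sum_{j\le k}\int_0^t
\Big(\la-\Delta_jJ\ra_s+N\la V_{j,k+1}J\ra_s\Big)\rd s+O(t/N).
\end{equation}
The operators $J$ and $\Delta_jJ$ have finite rank, so \eqref{eq:mu} applies to them. In the
interaction term we cut off the momentum of particle $k+1$ at $M$. By \eqref{eq:V},
\[
N\big|\la V_{j,k+1}J(1-Q^M_{k+1})\ra_s\big|
\le N\|V_{j,k+1}^{1/2}\xi_{N,s}\|\,\|V_{j,k+1}^{1/2}J\|\,\|(1-Q^M_{k+1})\xi_{N,s}\|\le C/M,
\]
with $C$ independent of $M$. The operator $B=J\otimes Q^M$ is band-limited, so Lemma
\ref{lm:scatt} applies to it. Furthermore $U^\Lambda_{j,k+1}B$ is a Hilbert-Schmidt operator.
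Indeed, its kernel is the product of $U^\Lambda(x_j-x_{k+1})$, the kernel of $J$, and a square
integrable function of $x_{k+1}-x'_{k+1}$. We can therefore use \eqref{eq:mu} for it, and obtain
\[
\limsup_N\Big|\int_0^t\Big(N\la V_{j,k+1}J\ra_s
-\int\big\la u^{\otimes k},W_u(x_j)Ju^{\otimes k}\big\ra\,\rd\mu_s\Big)\rd s\Big|
\le\frac{Ct}{M}+\frac{C_M(1+t)}{\Lambda^{1/2}},
\]
where $W_u=gQ^\Lambda(\bar u\,Q^Mu)$. Let $\Lambda\to\infty$ and then $M\to\infty$. Since
$H^1\subset L^4$, the functions $W_u$ are bounded in $L^2$ uniformly for $u\in\cB_K$, and they
converge in $L^2$ to $g|u|^2$. By \eqref{eq:bern} and dominated convergence, the right side of
\eqref{eq:bbgky} tends to
\[
\int_0^t\rd s\int-2\im\sum_{j\le k}
\big\la u^{\otimes k},\big(-\Delta_j+g|u(x_j)|^2\big)Ju^{\otimes k}\big\ra\,\rd\mu_s .
\]
The integrand equals $D\Phi(Pu)[PX(u)]$, so \eqref{eq:liou} holds for this $\Phi$. (The inner
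integral is measurable in $s$, being obtained from continuous functions by pointwise limits.)

By the product rule, \eqref{eq:liou} also holds for
$\Phi(s,z)=s^n\la z^{\otimes k},Jz^{\otimes k}\ra$, the case $k=0$ being trivial. A general
$\Phi$ is a $C^1$-limit, on $[0,t]\times\{z\in\ran P:\|z\|\le1\}$, of real polynomials in $s$,
$z$ and $\bar z$. Averaging them over $z\mapsto e^{i\theta}z$ preserves the convergence and
leaves sums of functions of the form just treated. As $PX$ is bounded on $\cB_K$, both
integrands in \eqref{eq:liou} converge uniformly, and the identity passes to the limit.
\end{proof}

\section{A Lyapunov function}\label{sec:lyap}

In this section $F$ and $v=u-\la\phi,u\ra\phi$ are as in \eqref{eq:F}.

\begin{lemma}\label{lm:F}
The function $F$ is of class $C^1$ on $L^2\times L^2$, and $F$, $DF$ are bounded on bounded
sets. Moreover:
\begin{itemize}
\item[i)] If $\phi,u\in H^2$, then $DF(\phi,u)[i\Delta\phi,i\Delta u]=-\|v\|_6^2$.
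\item[ii)] For every $b>0$ there is $\beta>0$ such that, whenever $\|\phi\|=1$, $\|u\|\le1$ and
$\|\phi\|_6,\|u\|_6\le b$,
\[
DF(\phi,u)[Y(\phi),Y(u)]\le\|v\|_6^2+\beta F(\phi,u).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $S(v)=\int_0^\infty\|e^{is\Delta}v\|_6^2\,\rd s$. The function $\chi\mapsto\|\chi\|_6^2$ on
$L^6$ has derivative $h\mapsto2\|\chi\|_6^{-4}\re\int|\chi|^4\bar\chi h$ at $\chi\ne0$, and
derivative zero at $\chi=0$. By H\"older's inequality its second derivative is uniformly bounded
on $L^6\setminus\{0\}$, so the first derivative is Lipschitz on $L^6$. The Schwarz inequality in
$s$ and (B) then show that $S$ is $C^1$ on $L^2$, with $DS$ Lipschitz and
\begin{equation}\label{eq:DS}
|DS(v)[h]|\le C\|v\|\,\|h\| .
\end{equation}
Since $c:=\la\phi,u\ra$ and $v$ are real polynomials in $(\phi,u)$, the first assertion follows.

For i), observe that
\[
F(e^{i\tau\Delta}\phi,e^{i\tau\Delta}u)=1-|c|^2+\int_\tau^\infty\|e^{is\Delta}v\|_6^2\,\rd s ,
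\]
and differentiate at $\tau=0$. The integrand is continuous in $s$, because $v\in H^1$.

For ii), let a dot denote the derivative in the direction $(Y(\phi),Y(u))$, and put
\[
\alpha=1-|c|^2,\qquad \eta=(|u|^2-|\phi|^2)u .
\]
Note that $\|v\|^2=\|u\|^2-|c|^2\le\alpha\le\min(1,F)$. We have $\dot c=-ig\la\phi,\eta\ra$.
Since $c\phi=u-v$ and $\la u,\eta\ra$ is real, it follows that
\[
\dot\alpha=2g\im\la v,\eta\ra,\qquad
\dot v=Y(u)-cY(\phi)-\dot c\,\phi=-ig\big(|\phi|^2v+\eta-\la\phi,\eta\ra\phi\big).
\]
Writing $|u|^2-|\phi|^2=(|u|^2-|c\phi|^2)-\alpha|\phi|^2$, we get the pointwise bound
\[
|\eta|\le|v|\,(|u|+|\phi|)\,|u|+\alpha|\phi|^2|u| .
\]
By H\"older's inequality, $\|\eta\|+\|\dot v\|\le C_b(\|v\|_6+\alpha)$. With \eqref{eq:DS} we
conclude that
\[
\dot F=\dot\alpha+DS(v)[\dot v]\le C_b\,\alpha^{1/2}(\|v\|_6+\alpha)\le\|v\|_6^2+\beta\alpha .
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mono}]
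We need finite rank projections that almost commute with $\Delta$. Divide the box $[-n,n)^3$ in
momentum space into cubes of side $n^{-2}$. Let $P_n$ be the orthogonal projection onto the
functions whose Fourier transform is constant on each cube and zero outside the box. Then $P_n$
is band-limited and of finite rank, and $P_n\to1$ strongly on $L^2$. Since $p^2$ varies by at
most $C/n$ on each cube, $\|[P_n,\Delta]\|\le C/n$. Hence, for $u\in H^1$,
\begin{equation}\label{eq:Yn}
P_nX(u)=i\Delta P_nu+Y_n(u),\qquad Y_n(u):=P_nY(u)+i[P_n,\Delta]u\to Y(u)\quad\text{in }L^2,
\end{equation}
and $\|Y_n(u)\|$ is bounded uniformly in $n$ on bounded subsets of $H^1$.

By (A), we can choose $b$ that bounds the $L^6$-norms of all $\ph_s$ and all $u\in\cB_K$. Take
$\beta$ from Lemma \ref{lm:F}, fix $\lambda>0$, and apply \eqref{eq:liou} with $P=P_n$ and
\[
\Phi(s,z)=\exp\big(-\lambda e^{-\beta s}F(P_n\ph_s,z)\big).
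\]
This function is invariant under $z\mapsto e^{i\theta}z$, and it is $C^1$ because
$\partial_sP_n\ph_s=P_nX(\ph_s)$. By \eqref{eq:Yn} and Lemma \ref{lm:F} i), the integrand on the
right side of \eqref{eq:liou} is
\begin{equation}\label{eq:integrand}
\lambda e^{-\beta s}\,\Phi(s,P_nu)\,
\Big(\beta F+\|v_n\|_6^2-DF[Y_n(\ph_s),Y_n(u)]\Big),
\end{equation}
where $F$, $DF$ and $v_n=v$ are evaluated at $(P_n\ph_s,P_nu)$. It is bounded below uniformly in
$n$, $s\in[0,t]$ and $u\in\cB_K$.

Let $n\to\infty$. Then $v_n\to v=u-\la\ph_s,u\ra\ph_s$ in $L^2$, so
$\liminf_n\|v_n\|_6\ge\|v\|_6$. All other terms in \eqref{eq:integrand} converge, since $F$ is
$C^1$. By Lemma \ref{lm:F} ii), the lower limit of \eqref{eq:integrand} is non-negative. Fatou's
lemma on the right side of \eqref{eq:liou}, and dominated convergence on the left, yield
\[
\int\exp\big(-\lambda e^{-\beta t}F(\ph_t,u)\big)\,\rd\mu_t
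\ge\int\exp\big(-\lambda F(\ph,u)\big)\,\rd\mu_0 .
\]
For $\|u\|\le1$ we have $F(\ph_s,u)\ge0$, with equality exactly when $u\in\cC_s$. Letting
$\lambda\to\infty$ gives $\mu_t(\cC_t)\ge\mu_0(\cC_0)$.
\end{proof}

\end{document}
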